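\documentclass[12pt, letterpaper]{article}
\usepackage{amssymb, amsmath}
\usepackage{amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}[theorem]

\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\HS}{\operatorname{HS}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\LT}{\operatorname{LT}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}

\title{Power equations and universality for locally trivial deformations in positive characteristic}
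\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miyamoto showed that a locally trivial deformation functor in characteristic $p$ can violate Schlessinger's condition $(H_1)$. We determine which functors occur. In a formal deformation of any algebraic scheme, local triviality is equivalent to finitely many conditions of the form ``$f=0$'' or ``$f$ is a $p^e$-th power''. Conversely, the functor of solutions of any such polynomial system is isomorphic to the locally trivial deformation functor of a normal projective rational surface. This classifies the functors attached to projective schemes without vector fields and with $H^2(\cO)=0$. We also list the functors attached to reduced projective curves without vector fields, and find all fibre products for which $(H_1)$ remains true.
\end{abstract}

\tableofcontents

\section{Introduction}

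We fix an algebraically closed field $k$ of characteristic $p>0$. An algebraic scheme is a separated $k$-scheme of finite type, and its tangent sheaf is written $\cT_X=\Der_k(\cO_X)$. Let $\mathcal A$ be the category of local artinian $k$-algebras with residue field $k$. Complete local rings are always noetherian $k$-algebras with residue field $k$.

For an algebraic scheme $X$, let $\Def'_X\subset\Def_X$ be the functor of deformations that are trivial Zariski-locally. In characteristic $0$ it satisfies the condition $(H_1)$ of Schlessinger \cite{Sch}, and it has a hull if $X$ is proper; see \cite{FK}, \cite{BGL}. Flenner and Kosarew \cite[p.~630]{FK} raised the question of positive characteristic. Miyamoto answered it by showing that $(H_1)$ fails for a certain rational curve \cite[Theorem 1.1]{Mi2}, and also for a normal rational surface with one rational double point \cite[Theorem 1.1]{Mi1}. These examples show that $\Def'_X$ can lie outside Schlessinger's class of functors. Our purpose is to identify the class in which it does lie.

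For $A\in\mathcal A$ and an integer $e\ge0$, put
$$P_e(A)=\{a^{p^e}\mid a\in\m_A\},\qquad P_\infty(A)=0 .$$
An \emph{algebraic power functor} is a functor isomorphic to
$$A\longmapsto\{(a_1,\dots,a_n)\in\m_A^{\oplus n}\mid f_j(a_1,\dots,a_n)\in P_{e_j}(A)\text{ for }j=1,\dots,r\},$$
where the $f_j\in k[x_1,\dots,x_n]$ have no constant term and $0\le e_j\le\infty$. If all $e_j$ are $\infty$, this is the functor of points of an arbitrary algebraic germ. On the other hand, $P_e$ violates $(H_1)$ for $0<e<\infty$. The main result is the following.

\begin{theorem}[= Theorem \ref{main}]\label{intro main}
For a functor $F:\mathcal A\to(\mathrm{sets})$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $F$ is an algebraic power functor.
\item $F\simeq\Def'_X$ for a normal projective rational surface $X$ with rational singularities and $H^0(X,\cT_X)=0$.
\item $F\simeq\Def'_X$ for a projective scheme $X$ with $H^0(X,\cT_X)=0$ and $H^2(X,\cO_X)=0$.
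\end{enumerate}
\end{theorem}

These are isomorphisms of functors; no smooth factor is discarded. For instance, there is a rational surface whose locally trivial deformations over $A$ are classified by the pairs $a,b\in\m_A$ such that $a^2-b^3$ is a $p^5$-th power. For curves the list is shorter.

\begin{theorem}[= Theorem \ref{curves}]\label{intro curves}
The functors $\Def'_C$ of reduced projective curves with $H^0(C,\cT_C)=0$ are exactly the finite products $P_{e_1}\times\dots\times P_{e_r}$ with $0\le e_j<\infty$. Each of them occurs for an integral rational curve.
\end{theorem}

The restrictions on $\Def'$ in both theorems come from a statement with no hypothesis on the scheme.

\begin{theorem}[= Theorem \ref{structure}]\label{intro structure}
Let $\mathcal X$ be a formal deformation of an algebraic scheme over a complete local ring $S$. There are $f_1,\dots,f_r\in\m_S$ and $0\le e_1,\dots,e_r\le\infty$ such that the pull-back of $\mathcal X$ along $\varphi:S\to A$ is locally trivial if and only if $\varphi(f_j)\in P_{e_j}(A)$ for all $j$.
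\end{theorem}

Every such system occurs in some formal deformation (Example \ref{sharp}). Two consequences show how much of the characteristic $0$ theory survives. First, every proper scheme has a locally trivial formal deformation that induces all the locally trivial deformations, over a base which is finite over the hull of $\Def_X$ (Corollary \ref{proper}). Second, we determine exactly the fibre products in $\mathcal A$ for which the surjectivity in $(H_1)$ holds for all $X$ (Corollary \ref{diagrams}). Without the two vanishing hypotheses in Theorem \ref{intro main}(iii) we prove less. If $X$ has vector fields we describe a smooth cover of $\Def'_X$, and if $H^2(X,\cO_X)\neq0$ we obtain formal equations only.

Over $\mathbb C$, the analogue of Theorem \ref{intro structure} is the existence of a largest subspace of the base over which a family is locally trivial \cite{FK}, \cite{HM}. In characteristic $p$, deformations of plane curve singularities that become trivial after a finite base change were studied by Campillo, Greuel and Lossen \cite{CGL}. Theorem \ref{intro main} is in the spirit of Mn\"ev's universality theorem \cite{Mn}, \cite{Laf} and Vakil's Murphy's law \cite{Va}, which realize germs of schemes over $\mathbb Z$ up to smooth factors.

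In Section 2, we state the results that we take from Miyamoto: his description of the obstructions to lifting automorphisms \cite{Mi2}, and the finiteness of leaps \cite{Mi3}. The latter is needed only for non-isolated singularities.

In Section 3, we prove Theorem \ref{intro structure}. The trivial embedded deformations of an affine scheme form an orbit, and we find coordinates in which the orbit map is $(y_\lambda)\mapsto(y_\lambda^{p^{e_\lambda}})$. This form is suggested by Dieudonn\'e's structure theory of formal groups \cite{Di}. Our spaces are infinite dimensional, and we give a direct proof. In Section 4, we use Artin approximation to make the equations algebraic. In Section 5, we treat curves.

In Section 6, we construct the surfaces. As in the work of von Staudt and Mn\"ev, addition and multiplication are encoded by incidences in the plane, and as in \cite{Va} the incidences are recorded by blowing up. To express that $v$ is a $q$-th power, we intersect the line $w=v$ with the curve $w=z^q$. Blowing up this intersection produces an $A_{q-1}$-point, which for $q=p$ is the singularity used in \cite{Mi1}. One further singular point holds all the constants of the construction in place.

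\section{Hasse-Schmidt derivations and power functors}

For a $k$-algebra $R$ and $A\in\mathcal A$, let $\HS^A_k(R)$ be the group of $A$-automorphisms of $R\otimes A$ that are the identity modulo $\m_A$. A derivation is \emph{$m$-integrable} if it is the linear term of an element of $\HS_k^{k[\varepsilon]/\varepsilon^{m+1}}(R)$. Such derivations form a module $\Der_k^m(R)$.

A \emph{socle element} of $A$ is a nonzero $t\in\m_A$ with $t\m_A=0$. We write $i(t)$ for the largest integer $e$ with $t\in P_e(A)$. Since $k$ is perfect, each $P_e(A)$ is a $k$-subspace of $\m_A$.

\begin{definition}[= {\cite[Definitions 3.8, 3.10]{Mi2}}]\label{ob}
Let $R=T/I$, where $T$ is a polynomial ring in finitely many variables, and let $t\in A$ be a socle element. Suppose that $\gamma\in\HS_k^A(T)$ preserves $I\otimes A/(t)$ after reduction modulo $t$. Then $\gamma(a)\equiv t\,w(a)$ modulo $I\otimes A$ for $a\in I$, with a unique $w\in\Hom_R(I/I^2,R)$. The elements $w$ obtained in this way form the preimage of a subgroup of $T^1_{R/k}$, which we denote by $\Ob_R^{A,t}$. For $A=k[\varepsilon]/\varepsilon^{m+1}$ and $t=\varepsilon^m$ it is denoted by $\Ob^m_R$. In particular $\Ob^1_R=0$.
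\end{definition}

\begin{theorem}[Miyamoto]\label{input}
Let $R$ be a $k$-algebra of finite type and $X$ an algebraic scheme.
\begin{enumerate}[label=(\roman*)]
\item $\Ob_R^{A,t}=\Ob_R^{p^{i(t)}}$ \textup{\cite[Theorem 3.24]{Mi2}}.
\item The groups $\Ob_R^{p^e}$ define an increasing sequence of sheaves of $k$-subspaces $\Ob_X^{p^e}\subset T^1_{X/k}$. For $e\ge1$ there is a $p^e$-linear isomorphism
$$\Der_k^{p^{e-1}}(\cO_X)/\Der_k^{p^e}(\cO_X)\simeq\Ob_X^{p^e}/\Ob_X^{p^{e-1}}$$
\textup{\cite[Theorems 2.17, 2.25]{Mi2}}.
\item A locally trivial deformation of $\Spec R$ is trivial \textup{\cite[Theorem 1.2]{Mi2}}.
\item The sequence $\Der^m_k(R)$ is eventually constant \textup{\cite[Theorem 1.1]{Mi3}}. By (ii), so is the sequence $\Ob_R^{p^e}$.
\end{enumerate}
\end{theorem}

For isolated singularities, $T^1_{R/k}$ is finite dimensional and the last assertion is obvious.

\begin{definition}
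Let $S$ be a complete local ring and $h_S$ its functor of points on $\mathcal A$. For $f_1,\dots,f_r\in\m_S$ and $0\le e_1,\dots,e_r\le\infty$, the \emph{power functor} $h_S(f;e)\subset h_S$ consists of the $\varphi:S\to A$ with $\varphi(f_j)\in P_{e_j}(A)$ for all $j$. It is the image of $h_{S_f}\to h_S$, where $S_f$ is the finite local $S$-algebra
$$S_f=S[y_j\mid e_j<\infty]\big/\big(y_j^{p^{e_j}}-f_j\ (e_j<\infty),\ \ f_j\ (e_j=\infty)\big).$$
For a formal deformation $\mathcal X$ over $S$, let $\LT_{\mathcal X}\subset h_S$ consist of the $\varphi$ such that $\varphi^*\mathcal X$ is locally trivial.
\end{definition}

\begin{example}\label{sharp}
Let $q=p^e>1$ and $a\in\m_A$. The deformation $uv=z^q-a$ is trivial if and only if $a\in P_e(A)$. Indeed, a $q$-th root of $a$ trivializes it by translating $z$. Conversely, if it is trivial, its relative singular scheme $\Spec A[z]/(z^q-a)$ has an $A$-point. Likewise $uv=a$ is trivial only for $a=0$. Taking disjoint unions, we see that every power functor has the form $\LT_{\mathcal X}$.
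\end{example}

\section{A normal form for trivial deformations}

Let $W$ be a $k$-vector space with a basis $(w_\lambda)_{\lambda\in\Lambda}$, possibly infinite. Fix an integer $h$ and exponents $e_\lambda\in\{0,\dots,h,\infty\}$. For finite $e$, let $W_e$ be the span of the $w_\lambda$ with $e_\lambda\le e$. Let $\Lambda'$ be the set of $\lambda$ with $e_\lambda<\infty$, and put $q_\lambda=p^{e_\lambda}$ for $\lambda\in\Lambda'$. Consider the set-valued functors
$$\widehat W(A)=W\otimes\m_A,\qquad V(A)=\bigoplus_{\lambda\in\Lambda'}\m_A .$$
A natural transformation $V\to\widehat W$ is the same as a formal sum $\sum c_\alpha y^\alpha$, with $c_\alpha\in W$, over the nonconstant monomials in variables $y_\lambda$, $\lambda\in\Lambda'$. Give $y_\lambda$ the \emph{weight} $1/q_\lambda$, and put
$$\psi_0=\sum_{\lambda\in\Lambda'}w_\lambda y_\lambda^{q_\lambda}.$$

\begin{proposition}\label{normal form}
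Let $O\subset\widehat W$ be a subfunctor with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $t\in A$ is a socle element, $w\in W$, and both $x$ and $x+wt$ belong to $O(A)$, then $w\in W_{i(t)}$.
\item There is $\psi:V\to O$ of the form $\psi_0+(\text{terms of weight}>1)$.
\end{enumerate}
Then there are an automorphism $\theta$ of $\widehat W$ and an endomorphism $\sigma$ of $V$ such that $\theta\psi\sigma=\psi_0$ and
$$\theta(O(A))=\bigoplus_{\lambda\in\Lambda}w_\lambda P_{e_\lambda}(A)\qquad\text{for all }A .$$
\end{proposition}

\begin{proof}
Suppose that $\psi=\psi_0+\rho+(\text{terms of weight}>s)$, where $\rho$ is homogeneous of weight $s>1$. We show how to remove $\rho$. Write $\rho=\rho'+\rho''$, where $\rho'$ collects the monomials $y^\alpha$ with $q_\mu\mid\alpha_\mu$ for all $\mu$.

Let $c_\alpha y^\alpha$ be a term of $\rho''$, and let $p^d$ be the largest power of $p$ dividing all entries of $\alpha$. We claim that $c_\alpha\in W_d$. Choose $\mu$ with $q_\mu\nmid\alpha_\mu$, and write $\alpha_\mu=bp^a$ with $p\nmid b$. Thus $d\le a$ and $p^a<q_\mu$. Put
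$$A=k[y,z]\big/\big(z^{p^a+1},\ y_\lambda^{\alpha_\lambda+1}\ (\lambda\in\Lambda')\big).$$
Almost all $y_\lambda$ vanish in $A$, so $A\in\mathcal A$ and $y\in V(A)$. Let $y'$ be obtained from $y$ by replacing $y_\mu$ with $(1+z)y_\mu$. Since $z^{q_\mu}=0$, we have $\psi_0(y')=\psi_0(y)$. The only monomial in $y$ of weight at least $s$ that is nonzero in $A$ is $y^\alpha$. Therefore
$$\psi(y')-\psi(y)=c_\alpha y^\alpha\big((1+z)^{\alpha_\mu}-1\big)=b\,c_\alpha t,\qquad t=y^\alpha z^{p^a}.$$
Here $t$ is a socle element. The space $P_e(A)$ is spanned by monomials whose exponents are all divisible by $p^e$, so $i(t)=d$. Now (a) proves the claim.

By the claim and the perfectness of $k$, we have $\rho''=\sum_{\lambda\in\Lambda'}w_\lambda r_\lambda(y)^{q_\lambda}$, with $r_\lambda$ homogeneous of weight $s/q_\lambda$. Define $\sigma_s(y)=(y_\lambda-r_\lambda(y))_\lambda$. This is an endomorphism of $V$: a finite set of variables supports only finitely many monomials of weight $s$, and each $c_\alpha$ has finitely many nonzero coordinates.

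Next, $\rho'=g\circ\psi_0$, where $g:\widehat W\to\widehat W$ is a formal sum of monomials of degree $s$ in the coordinates, with coefficients in $W$. We take $g=0$ if $s$ is not an integer. Put $\theta_s=\operatorname{id}-g$. As $s>1$, we have $\theta_s(x+wt)=\theta_s(x)+wt$ for socle elements $t$. By induction on the length of $A$, it follows that $\theta_s$ is bijective. It also follows that $\theta_s(O)$ satisfies (a). Modulo terms of weight greater than $s$,
$$\psi\sigma_s\equiv\psi_0-\rho''+\rho=\psi_0+\rho',\qquad \theta_s\psi\sigma_s\equiv\psi_0 .$$

Replace $(O,\psi)$ by $(\theta_s(O),\theta_s\psi\sigma_s)$ and repeat, letting $s$ run through the elements of $p^{-h}\mathbb Z$ greater than $1$. All monomials in $g$ and in the $r_\lambda$ have degree at least $s/p^h$. Hence, on a fixed ring $A$, the maps $\theta_s$ and $\sigma_s$ are the identity for large $s$. The infinite composites $\theta$ and $\sigma$ are therefore defined. They satisfy $\theta\psi\sigma=\psi_0$, and $\theta(O)$ satisfies (a).

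The image of $\psi_0$ is $O_0(A)=\bigoplus w_\lambda P_{e_\lambda}(A)$, so $O_0\subset\theta(O)$. We prove equality by induction on the length of $A$. Let $x\in\theta(O(A))$ and let $t$ be a socle element. The image of $x$ modulo $t$ lies in $O_0(A/(t))$, and lifts to some $x'\in O_0(A)$. Then $x=x'+wt$, with $w\in W_{i(t)}$ by (a). Thus $wt\in O_0(A)$. As $O_0(A)$ is closed under addition, $x\in O_0(A)$.
\end{proof}

We apply this to $R=T/I$ as in Definition \ref{ob}. Choose a $k$-linear splitting $T=I\oplus R$, and put $W=\Hom_k(I,R)$. Let $J\subset T\otimes A$ be an ideal that lifts $I$ and has $A$-flat quotient. Then $R\otimes A$ is an $A$-linear complement of $J$, so $J$ is the graph of a map $I\otimes A\to R\otimes\m_A$. In this way we regard $J$ as an element of $\widehat W(A)$, naturally in $A$.

Let $O_R(A)\subset\widehat W(A)$ be the set of $J$ for which $(T\otimes A)/J$ is a trivial deformation. Since $T$ is a polynomial ring, $O_R(A)$ is the orbit of $I\otimes A$ under $\HS^A_k(T)$. Let $W_e\subset\Hom_R(I/I^2,R)\subset W$ be the preimage of $\Ob_R^{p^e}$. By Theorem \ref{input}(iv), this filtration comes from a basis and exponents as above.

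\begin{lemma}\label{orbit}
Let $x\in O_R(A)$ and $w\in W$, and let $t\in A$ be a socle element. Then $x+wt\in O_R(A)$ if and only if $w\in W_{i(t)}$. Moreover, there is a natural map $\gamma:V(A)\to\HS_k^A(T)$ such that $\psi(y)=\gamma(y)(I\otimes A)$ satisfies (b).
\end{lemma}

\begin{proof}
If $J$ is the graph of $x$, the graph of $x+wt$ is $\{a+t\,w(\bar a)\mid a\in J\}$, where $\bar a\in I$ is the reduction of $a$. This operation commutes with $\HS_k^A(T)$, so we may assume $x=0$. The first assertion is then Definition \ref{ob} together with Theorem \ref{input}(i).

In particular, $w_\lambda y^{q_\lambda}\in O_R(k[y]/y^{q_\lambda+1})$ for $\lambda\in\Lambda'$. Write this element as the image of $I$ under an automorphism, and lift the automorphism to $\gamma_\lambda(y)\in\varprojlim_n\HS_k^{k[y]/y^n}(T)$. Order $\Lambda'$ totally and put $\gamma(y)=\prod_\lambda\gamma_\lambda(y_\lambda)$, which is a finite product for $y\in V(A)$. If all $y_\lambda^{q_\lambda}$ vanish, every factor preserves $I\otimes A$, and so $\psi(y)=0$. Thus each monomial of $\psi$ is divisible by some $y_\lambda^{q_\lambda}$. Setting the other variables equal to zero shows that the coefficient of $y_\lambda^{q_\lambda}$ is $w_\lambda$. All remaining monomials have weight greater than $1$.
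\end{proof}

\begin{theorem}\label{structure}
Let $\mathcal X$ be a formal deformation of an algebraic scheme $X$ over a complete local ring $S$. Then $\LT_{\mathcal X}=h_S(f;e)$ for some finite system $(f;e)$. If $X$ is affine, the system can be chosen so that the pull-backs of $\mathcal X$ to the rings $S_f/\m_{S_f}^n$ have compatible trivializations.
\end{theorem}

\begin{proof}
A finite intersection of power functors in $h_S$ is a power functor, so we may assume $X=\Spec R$. By Theorem \ref{input}(iii), locally trivial now means trivial. Lifting generators of $R$, we embed $\mathcal X$ and obtain a map $h_S\to\widehat W$ under which $\LT_{\mathcal X}$ is the preimage of $O_R$.

Take $\theta$ and $\sigma$ from Proposition \ref{normal form} and Lemma \ref{orbit}. The composite of $h_S\to\widehat W$ with $\theta$ has coordinates $f_\lambda\in\m_S$, and
$$\varphi\in\LT_{\mathcal X}(A)\iff\varphi(f_\lambda)\in P_{e_\lambda}(A)\ \text{ for all }\lambda\in\Lambda .$$
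The $f_\lambda$ tend to zero, in the sense that each $\m_S^n$ contains almost all of them.

The ideal generated by the $f_\lambda$ with $e_\lambda=\infty$ is generated by finitely many of them. For $e\le h$, the ring $S$ is finite over the noetherian ring $S^{p^e}$. So the $S^{p^e}$-module generated by the $f_\lambda$ with $e_\lambda=e$ is also generated by finitely many of them. Let $(f_j)$ be the finite collection of all these generators. For $e_\lambda=e\le h$ we have
$$f_\lambda=\sum_{e_j=e}s_{\lambda j}^{p^e}f_j,\qquad s_{\lambda j}\in S .$$
Hence the conditions on the $f_j$ imply all the others, and $\LT_{\mathcal X}=h_S(f;e)$.

By the Artin-Rees lemma, we may choose the $s_{\lambda j}$ tending to zero. Then $\eta_\lambda=\sum_js_{\lambda j}y_j\in S_f$ is a $q_\lambda$-th root of $f_\lambda$, and $\eta=(\eta_\lambda)$ gives compatible elements of the sets $V(S_f/\m^n_{S_f})$. The ideal of the pulled back family is $\theta^{-1}\psi_0(\eta)=\psi(\sigma(\eta))$. Thus $\gamma(\sigma(\eta))$ provides the compatible trivializations.
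\end{proof}

\begin{corollary}\label{proper}
Let $X$ be a proper scheme and $S$ the hull of $\Def_X$. There is a smooth morphism $h_S(f;e)\to\Def'_X$ from a power functor that is bijective on tangent spaces. It is an isomorphism if $H^0(X,\cT_X)=0$. In all cases, there is a locally trivial formal deformation over $S_f$ that induces every locally trivial deformation of $X$ over every $A\in\mathcal A$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{structure} to the semiuniversal deformation. The map $\LT_{\mathcal X}\to\Def'_X$ is a base change of $h_S\to\Def_X$, and the latter is an isomorphism if $H^0(X,\cT_X)=0$ (see \cite[\S2.6]{Ser}). Both maps in $h_{S_f}(A)\to h_S(f;e)(A)\to\Def'_X(A)$ are surjective.
\end{proof}

\section{Algebraicity of the equations}

We use two known facts.
\begin{enumerate}[label=(A\arabic*)]
\item Let $(B,\mathfrak b)$ be the henselization of an excellent ring along an ideal. A solution in the $\mathfrak b$-adic completion of finitely many polynomial equations over $B$ can be approximated to any order by solutions in $B$ (\cite{Ar69}, \cite[Tag 0AH5]{St}).
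\item Let $L\xrightarrow{a}M\xrightarrow{b}M'$ be an exact sequence of finite modules over a noetherian local ring with maximal ideal $\mathfrak n$. There is an integer $c$ with the following property. Every complex $(a^0,b^0)$ congruent to $(a,b)$ modulo $\mathfrak n^{c+1}$ is exact, and satisfies $b^0(M)\cap\mathfrak n^NM'\subset\mathfrak n^{N-c}b^0(M)$ for $N\ge c$ (\cite[Lemma 3.1]{CdJ}, \cite[Tag 07VE]{St}).
\end{enumerate}

\begin{proposition}\label{algebraic}
Let $\mathcal X$ be the formal deformation obtained by completing a flat morphism of algebraic schemes at a closed point of the base. Then $\LT_{\mathcal X}$ is an algebraic power functor.
\end{proposition}

\begin{proof}
Write the henselized local ring of the base as $H/J$, where $H$ is the henselization of $k[x_1,\dots,x_n]$ at the origin. Put $S=k[[x_1,\dots,x_n]]$ and regard $\LT_{\mathcal X}$ as a subfunctor of $h_S$. It suffices to prove that $\LT_{\mathcal X}=h_S(f^0;e)$ with $f^0_j\in H$. Indeed, the $f_j^0$ then come from an \'etale neighbourhood of the origin, and adding the variables and equations of that neighbourhood gives a polynomial system. We may assume that the family over $H/J$ is affine, say $\Spec B$, with closed fibre $\Spec R$.

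Take $(f;e)$ from Theorem \ref{structure}, lift the $f_j$ to $S$, and append generators of $J$ with exponent $\infty$. Let $h$ bound the finite $e_j$. Put $K=S^{p^h}$ and $K_0=H^{p^h}$, and let $\mathfrak n$ be the maximal ideal of $K$. The monomials $x^\alpha$ with $0\le\alpha_i<p^h$ form a basis of $S$ over $K$ and of $H$ over $K_0$.

For $d\in\{0,\dots,h,\infty\}$, let $M_d(f)$ be the kernel of the $K$-linear map $S\to S_f/S_f^{p^d}$, where $S_f^{p^\infty}$ means $0$. The submodule $S_f^{p^d}$ is closed in $S_f$. So $g\in\m_S$ belongs to $M_d(f)$ exactly when $\varphi(g)\in P_d(A)$ for all $A$ and all $\varphi\in h_S(f;e)(A)$. Consequently
\begin{equation}\label{galois}
h_S(f^0;e)\subset h_S(f;e)\iff M_d(f)\subset M_d(f^0)\ \text{ for all }d .
\end{equation}
We will approximate $f$ together with two further pieces of data.

First, the ring $S[y]/(y_j^{p^{e_j}}-f_j\mid e_j<\infty)$ is free over $K$, with a basis of monomials $x^\alpha y^\beta$ that does not depend on $f$. Identify it with $K^m$. We obtain $S_f/S_f^{p^d}$ by dividing by the $K$-span of the elements $f_jx^\alpha y^\beta$ with $e_j=\infty$ and, if $d<\infty$, of the elements $(x^\alpha y^\beta)^{p^d}$. These elements and the inclusion of $S$ define a map
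$$b_d(f):S\oplus K^{s}\to K^m\qquad\text{with}\qquad M_d(f)=\pr_S(\ker b_d(f)).$$
The entries of $b_d(f)$ are polynomials over $K_0$ in the coordinates of the $f_j$. Choose matrices $a_d,c_d$ over $K$ with
$$\operatorname{im}a_d=\ker b_d(f),\qquad\operatorname{im}c_d=\ker(\pr_S\circ\, a_d).$$

Second, the compatible trivializations give a $k$-algebra map from $R$ to the $\m_{S_f}$-adic completion of $B\otimes_HS_f$. By (A1), there are an \'etale map $B\otimes_HS_f\to B'$ that is an isomorphism on the closed fibre, and a $k$-algebra map $R\to B'$ that lifts the identity of $R$.

All these data are finitely presented, so they are defined over a finitely generated $K_0$-subalgebra $K_1\subset K$. By (A1), for any $N\ge1$ there is a $K_0$-homomorphism $K_1\to K_0$ congruent to the inclusion modulo $\mathfrak n^N$. It produces elements $f_j^0\in H$ and matrices $a_d^0,c_d^0$, and it leaves the generators of $J$ unchanged. It also produces an \'etale algebra over $B\otimes_HS_{f^0}$ with closed fibre $R$, and a map from $R$ to this algebra that lifts the identity. After any base change $S_{f^0}\to A$, the \'etale map becomes an isomorphism, and by flatness the map from $R$ trivializes $B\otimes_HA$. Thus $h_S(f^0;e)\subset\LT_{\mathcal X}$, and \eqref{galois} gives $M_d(f)\subset M_d(f^0)$.

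For large $N$, (A2) applied to the pair $(a_d,b_d(f))$ gives
$$M_d(f^0)=\operatorname{im}(\pr_S\circ\, a^0_d)\subset M_d(f)+\mathfrak n^NS .$$
Applied to the pair $(c_d,\pr_S\circ\, a_d)$, it gives $M_d(f^0)\cap\mathfrak n^NS\subset\mathfrak nM_d(f^0)$. Hence $M_d(f^0)=M_d(f)+\mathfrak nM_d(f^0)$, and the two modules are equal by Nakayama's lemma. By \eqref{galois}, $h_S(f^0;e)=\LT_{\mathcal X}$.
\end{proof}

\begin{corollary}\label{projective}
If $X$ is projective and $H^0(X,\cT_X)=H^2(X,\cO_X)=0$, then $\Def'_X$ is an algebraic power functor.
\end{corollary}

\begin{proof}
We have $\Def_X\simeq h_S$ for some $S$. Embed $X$ in a projective space so that $H^1(X,\cO_X(1))=0$. The bundle $\cO_X(1)$ and its sections lift along small extensions, so the local Hilbert functor is smooth over $\Def_X$. The completed local ring of the Hilbert scheme is therefore a power series ring over $S$. Its variables can be chosen in the uncompleted local ring. Setting them equal to zero gives an algebraic family whose completion is universal, and Proposition \ref{algebraic} applies.
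\end{proof}

\section{Curves and the condition $(H_1)$}

\begin{proposition}\label{isolated}
Let $X$ be a proper scheme, smooth outside a finite set of closed points, with $H^2(X,\cT_X)=0$. Then the power functor in Corollary \ref{proper} is isomorphic to $\prod_{e\ge0}P_e^{\,n_e}$, where
$$n_0=\dim H^1(X,\cT_X),\qquad n_e=\operatorname{length}\big(\Der_k^{p^{e-1}}(\cO_X)/\Der_k^{p^e}(\cO_X)\big)\quad(e\ge1).$$
\end{proposition}

\begin{proof}
Let $\mathcal X$ be the semiuniversal deformation, over $S$, and let $W$ be the tangent space of $\Def_X$. Minimal generators of $\m_S$ give embeddings $\LT_{\mathcal X}\subset h_S\subset\widehat W$. Since $H^2(X,\cT_X)=0$, the sequence
$$0\to H^1(X,\cT_X)\to W\to H^0(X,T^1_{X/k})\to0$$
is exact. Let $W_e$ be the preimage of $H^0(X,\Ob^{p^e}_X)$. By Theorem \ref{input}(ii), $\dim W_0=n_0$ and $\dim W_e/W_{e-1}=n_e$. Choose an adapted basis. We verify the hypotheses of Proposition \ref{normal form} for $O=\LT_{\mathcal X}$.

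Let $x\in\LT_{\mathcal X}(A)$, $w\in W$, and let $t$ be a socle element. Then $x+wt\in h_S(A)$. On an affine open set, embed $\mathcal X$ and let $g$ be the resulting map from $h_S$ to the functor of graphs, as in the proof of Theorem \ref{structure}. We have $g(x+wt)=g(x)+dg(w)t$, and $dg(w)$ represents the class of $w$ in $T^1$. Lemma \ref{orbit} therefore gives
\begin{equation}\label{fibre}
x+wt\in\LT_{\mathcal X}(A)\iff w\in W_{i(t)} .
\end{equation}
This proves (a).

The functor $\Def'_X$ is smooth. To see this, take an affine cover in which each singular point lies in just one member. The overlaps are smooth and affine, so gluing automorphisms lift along a small extension. The failure of the cocycle condition is a class in $H^2(X,\cT_X)=0$. It follows that $\LT_{\mathcal X}$ is smooth as well. Now let $A_1$ be the quotient of $k[y]$ by all monomials of weight greater than $1$. Each $y_\lambda^{q_\lambda}$ is a socle element of $A_1$, so repeated use of \eqref{fibre} shows that $\psi_0\in\LT_{\mathcal X}(A_1)$. Lifting this element to $k[[y]]$ proves (b).
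\end{proof}

\begin{theorem}\label{curves}
If $C$ is a reduced projective curve with $H^0(C,\cT_C)=0$, then $\Def'_C\simeq\prod_eP_e^{\,n_e}$, with $n_e$ as above. Conversely, for any integers $e_1,\dots,e_r\ge0$ there is an integral projective rational curve $C$ with $H^0(C,\cT_C)=0$ and $\Def'_C\simeq P_{e_1}\times\dots\times P_{e_r}$.
\end{theorem}

\begin{proof}
The first assertion follows from Corollary \ref{proper} and Proposition \ref{isolated}. For the second, put $q=p^e$, $m=(p+1)q$ and $R_e=k+z^mk[z]$. Since $R_e$ is graded, its derivations are spanned by the $z^i\partial_z$, $i\in\mathbb Z$, that preserve it. The condition is that $n+i-1$ be $0$ or at least $m$ for every $n\ge m$ prime to $p$. Consecutive such $n$ differ by at most $2<m$, so the value $0$ cannot occur. Hence
$$\Der_k(R_0)=zk[z]\partial_z,\qquad\Der_k(R_e)=k[z]\partial_z\quad(e\ge1).$$
For $i\ge1$, the substitution $z\mapsto z+\varepsilon z^i$ integrates $z^i\partial_z$ to all orders.

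Let $e\ge1$. Modulo $\varepsilon^q$, the substitution $z\mapsto z+\varepsilon$ fixes $z^m$, so $\partial_z$ is $(q-1)$-integrable. An integral of $\partial_z$ modulo $\varepsilon^{q+1}$ would extend to the function field as $z\mapsto z+\varepsilon+\varepsilon^2g$. It would send $z^m$ to $(z^q+\varepsilon^q)^{p+1}=z^m+\varepsilon^qz^{pq}$. Since $z^{pq}\notin R_e$, the derivation $\partial_z$ is not $q$-integrable. Thus $R_e$ contributes $1$ to $n_e$, and $0$ to $n_d$ for all other $d\ge1$.

Put $e_{r+1}=e_{r+2}=e_{r+3}=0$ and choose distinct points $c_1,\dots,c_{r+3}\in\PP^1$. Let $\nu:\PP^1\to C$ be obtained by replacing the local ring at $c_j$ with the subring $k+\m_{c_j}^{(p+1)p^{e_j}}$. By the computation above,
$$\cT_C=\nu_*\cT_{\PP^1}\Big(-\sum_{e_j=0}c_j\Big).$$
So $H^0(C,\cT_C)=0$, and $n_0$ is the number of $j\le r$ with $e_j=0$. The first assertion now gives the result.
\end{proof}

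\begin{corollary}\label{diagrams}
Let $A'\to A$ be a surjection and $A''\to A$ a morphism in $\mathcal A$, and put $\overline A=A'\times_AA''$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The map $\Def'_X(\overline A)\to\Def'_X(A')\times_{\Def'_X(A)}\Def'_X(A'')$ is surjective for every algebraic scheme $X$.
\item It is surjective for every integral projective rational curve $X$.
\item For every $e\ge1$, an element of $\m_{\overline A}$ whose two components are $p^e$-th powers is itself a $p^e$-th power.
\end{enumerate}
For a small extension $A'\to A$ with kernel $kt$, these conditions hold for all $A''$ if and only if $t$ is not a $p$-th power.
\end{corollary}

\begin{proof}
Clearly (i) implies (ii). Applying (ii) to a curve with $\Def'_C\simeq P_e$ gives (iii). Assume (iii). Since $\Def_X$ satisfies $(H_1)$, a compatible pair of locally trivial deformations comes from some deformation over $\overline A$. Apply Theorem \ref{structure} to it, with $S=\overline A$. The two components of each $f_j$ lie in $P_{e_j}(A')$ and $P_{e_j}(A'')$. So $f_j\in P_{e_j}(\overline A)$, and the deformation is locally trivial.

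Suppose that $t$ is not a $p$-th power, and let $(a^q,b^q)\in\m_{\overline A}$ with $q=p^e>1$. Choose $a'$ with $(a',b)\in\overline A$. Then $(a-a')^q\in kt$, so $(a-a')^q=0$ and $(a^q,b^q)=(a',b)^q$. If $t$ is a $p$-th power, take $A''=A'$. Every $p$-th power in $\overline A$ has equal components, so $(t,0)$ violates (iii).
\end{proof}

\section{Realization by rational surfaces}

We first translate an algebraic power functor into a configuration of plane curves. For $q=p^e>1$, let $C_q\subset\PP^2$ be the curve $wu^{q-1}=z^q$. We use $(z,w)$ as affine coordinates on $u=1$. The curve $C_q$ is rational, and it is smooth outside the point $z=u=0$.

A \emph{pencil} is a family of lines $L(v)=\{\ell=v\ell'\}$, where $\ell,\ell'$ are independent linear forms. Its \emph{centre} is the point $\ell=\ell'=0$, and $L=L(0)$ is its \emph{movable line}.

\begin{definition}\label{configuration}
A \emph{configuration} $\Delta$ is a reduced plane curve whose components are the distinct movable lines of finitely many pencils $L_i(v)$, together with some \emph{fixed} curves. A fixed curve is a line, a smooth conic, or a projective image of some $C_q$. In the last case, for $q>2$, the image of $u=0$ must also be a fixed curve. We require each point of a movable line $L$ to be of one of the following kinds.
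\begin{enumerate}[label=(\alph*)]
\item The centre of $L$. All other components through it are fixed, smooth there, and transversal to $L$.
\item A smooth point of $\Delta$, or a node.
\item A \emph{junction}: an ordinary triple point on at least two movable lines.
\item A \emph{Frobenius point}: it lies on exactly one other component, which is fixed, and in suitable coordinates the pencil is $w=v$ and that component is $C_q$.
\end{enumerate}
Points of kinds (b)--(d) are understood not to be centres. For $v=(v_i)$ with $v_i\in\m_A$, let $\Delta_v\subset\PP^2_A$ consist of the lines $L_i(v_i)$ and the constant extensions of the fixed curves. Let $F_\Delta(A)$ be the set of $v$ such that, at each junction and each Frobenius point, the components of $\Delta_v$ through it have a common $A$-point.
\end{definition}

\begin{lemma}\label{encode}
Every algebraic power functor is isomorphic to some $F_\Delta$.
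\end{lemma}

\begin{proof}
Polynomials without constant term can be built from the variables by multiplication by nonzero scalars and the operations $a+b$ and $a+b+ab$. Introduce a variable for each intermediate result, and write $v=0$ as $v+v=v$. The functor is then defined by finitely many conditions on variables $v_i\in\m_A$, of the forms
$$v_i+v_j=v_l,\qquad v_i+v_j+v_iv_j=v_l,\qquad v_i\in P_e(A)\quad(0<e<\infty),$$
and by \emph{links} $v_j=cv_i$ with $c\in k^\times$ and $i\ne j$. Replace each occurrence of a variable in a displayed condition by a new variable linked to it. The variables now fall into blocks: one block for each displayed condition, and one for each remaining variable. Every link joins different blocks.

We realize the blocks by the following configurations.
\begin{itemize}
\item A single free variable: the pencil $z=v_i$.
\item $v_i+v_j=v_l$: the pencils $z=v_i$, $\ w=v_j$, $\ z+w=v_l$.
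\item $v_i+v_j+v_iv_j=v_l$: the pencils $z=v_i$, $\ w-z=v_j(1+z)$, $\ w=v_l$.
\item $v_i\in P_e(A)$: the pencil $w=v_i$ and the fixed curves $C_{p^e}$ and $u=0$.
\end{itemize}
In the last three cases the origin imposes exactly the required condition. Move the blocks by independent general projective transformations. Each movable line is then general with respect to the other blocks, so the union is a configuration with no new junctions or Frobenius points.

It remains to impose the links. To pencils $L=(\ell,\ell')$ and $M=(m,m')$ attach the Steiner conic $K(L,M)=\{\ell m'=\ell'm\}$. It passes through both centres and through $L\cap M$. For fixed $L$, the linear map $(m,m')\mapsto\ell m'-\ell'm$ is onto the space of quadrics vanishing at the centre of $L$. So for general $M$, the conic $K(L,M)$ is a general conic through that centre. In particular, we may assume that $K(L,L')$ is smooth for every link, where $L(v)=L_i(v)$ and $L'(v)=L_j(cv)$.

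Treat the links one at a time. For a given link, add a general pencil $M$ and the fixed conics $K=K(L,M)$ and $K'=K(L',M)$. We check that the result is a configuration. Each of $K,K'$ is smooth and transversal to the old movable lines. Each avoids any prescribed finite set, except for the centre of $L$, respectively $L'$. The line $M$ and its centre are general. The conic $K$ meets $M$ in the centre of $M$ and in $L\cap M$, and similarly for $K'$. Finally, a point of $K\cap K'$ other than the centre of $M$ lies on $K(L,L')$. This smooth conic does not depend on $M$ and meets the old movable lines in a finite set, so $K\cap K'$ misses those lines.

Thus we have a configuration, and its only new junctions are $L\cap M$ and $L'\cap M$. At the point $L(v)\cap M(v')$, the equation of $K$ takes the value $(v-v')\ell'm'$, and $\ell'm'$ is a unit there. So the two junctions say that the parameters of $L$, $M$ and $L'$ coincide. This imposes the link and determines the new variable.
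\end{proof}

Next we add fixed lines, which will hold the fixed curves in place. Call a point \emph{strange} if it lies on the tangent lines at all smooth points of some component of degree at least $2$. There are finitely many strange points. A general line through a point $Q$ meets $\Delta\setminus\{Q\}$ only in smooth points, and it does so transversally unless $Q$ is strange.
\begin{enumerate}[label=(\arabic*)]
\item Choose a finite set $\Sigma$ containing the centres, the singular points of the union of the fixed curves, $d^2+1$ points on each fixed curve of degree $d$, and a general point $Q_0\in\PP^2$. By Definition \ref{configuration}, we can arrange that the only points of $\Sigma$ on movable lines are the centres.
\item Add two general lines through each point of $\Sigma$. If one of them is tangent to a component at a point outside $\Sigma$, that point is not strange and lies on no movable line; add one more general line through it. We call all these lines \emph{auxiliary}.
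\item Choose general points $Q_2,Q_3,Q_4$ and add the lines $Q_2Q_3$ and $Q_2Q_4$.
\item Choose a general point $Q_1$. Add the lines joining $Q_1$ to $Q_2,Q_3,Q_4$, and to the points where the auxiliary lines meet $Q_2Q_3$ and $Q_2Q_4$. We call these lines \emph{rays}. Add also the line $Q_0Q_1$, which is not counted as a ray.
\end{enumerate}
The points joined to $Q_1$ are not strange and lie on no movable line. So the result is a configuration with the same functor. We denote it again by $\Delta$.

\begin{lemma}\label{transversal}
Consider the reduced total transform of $\Delta$ under a sequence of point blow-ups. Each of its singular points, other than a Frobenius point that has not been blown up, lies on two components that are smooth and transversal there.
\end{lemma}

\begin{proof}
For points of the plane this holds by Definition \ref{configuration} and steps (1)--(4). Consider a point on the exceptional locus. The assertion is clear if it lies on two exceptional curves. Otherwise it lies on the strict transform of a component of $\Delta$. If that component is smooth at the image point, its strict transform is transversal to the last exceptional curve.

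There remains the cusp $u^{q-1}=z^q$ with $q>2$. The first blow-up $u=u_1z$ gives $z=u_1^{q-1}$, at a point on the strict transform of the fixed line $u=0$. After $j$ more blow-ups, $z=u_1^jz_j$, the equation is $z_j=u_1^{q-1-j}$. For $1\le j<q-1$ the point lies on two exceptional curves. From $j=q-1$ on, the curve is smooth and transversal to the last exceptional curve.
\end{proof}

We need two facts about deformations of surfaces. The arguments are of a standard kind; compare Wahl \cite{Wa}. By a deformation of a surface together with a curve, we mean a deformation of the surface together with a relative Cartier divisor lifting each component of the curve.

\begin{lemma}\label{blow down}
Let $\beta:Y'\to Y$ be the blow-up of a smooth projective rational surface at a point $Q$. Every deformation $Y'_A$ is the blow-up of a deformation $Y_A$ along an $A$-point $Q_A$. Let $E_A$ be the exceptional divisor. Let $D\subset Y$ be a curve of multiplicity $m$ at $Q$, and $D'_A\subset Y'_A$ a deformation of its strict transform. Then $D'_A+mE_A$ is the pull-back of a deformation $D_A\subset Y_A$ of $D$, and $Q_A\subset D_A$ if $m>0$.
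\end{lemma}

\begin{proof}
We have $\beta_*\cT_{Y'}=\m_Q\cT_Y$ and $R^1\beta_*\cT_{Y'}=0$. So the blow-up map from deformations of $(Y,Q)$ to deformations of $Y'$ is bijective on tangent and obstruction spaces. It is therefore smooth, and in particular surjective. Line bundles lift uniquely to deformations of a rational surface. Hence $\cO(D'_A+mE_A)$ is the pull-back of the lift of $\cO(D)$. Its section descends because $\beta_*\cO_{Y'_A}=\cO_{Y_A}$. If $m>0$, the section vanishes on $E_A$, and hence on $Q_A$.
\end{proof}

A \emph{star} on a smooth surface is a simple normal crossing divisor $E=E_0+\dots+E_r$, $r\ge0$, of smooth rational curves, where $E_1,\dots,E_r$ are disjoint and each meets $E_0$ once. We require $E_i^2\le-3$ for all $i$, and $E_0^2\le-2r$.

\begin{lemma}\label{star}
Let $\widetilde U\to U$ be a resolution of a normal affine surface with one singular point, whose exceptional divisor is a star $E$.
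\begin{enumerate}[label=(\roman*)]
\item Every automorphism of the trivial deformation of $U$ lifts uniquely to an automorphism of the trivial deformation of $(\widetilde U,E)$.
\item A deformation of $(\widetilde U,E)$ is trivial if the induced deformation of the pointed curve $(E_0;\,E_0\cap E_1,\dots,E_0\cap E_r)$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Theta=\cT_{\widetilde U}(-\log E)$ and $b_i=-E_i^2$, and let $r_i$ be the number of nodes of $E$ on $E_i$. There are exact sequences
$$0\to\cO_{E_i}\to\Theta|_{E_i}\to\cT_{E_i}(-\text{nodes})=\cO_{E_i}(2-r_i)\to0 .$$

(i) For $n\ge1$, the two graded pieces of $\Theta(nE)|_{E_i}$ have degrees $n(r_i-b_i)<0$ and $2-r_i+n(r_i-b_i)\le2-b_i<0$. So $H^0(\Theta(nE)|_E)=0$, and hence $H^0(\Theta(nE)/\Theta)=0$ for all $n\ge1$. Let $g$ be an automorphism over $A$, and assume by induction that it lifts modulo a socle element $t$. On small open sets $U_\alpha\subset\widetilde U$, that lift extends to an automorphism $g_\alpha$ of the pair over $A$. Away from $E$ we have $g=g_\alpha\circ(1+t\delta_\alpha)$ for a vector field $\delta_\alpha$. The differences $\delta_\alpha-\delta_\beta$ are sections of $\Theta$. So the $\delta_\alpha$ define a global section of $\Theta(nE)/\Theta$ for large $n$. This section is zero, which means that $g$ lifts. Uniqueness is clear.

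(ii) Let $\mathcal F=\Theta(-nE)$ with $n\ge0$. The kernel of $\mathcal F|_E\to\mathcal F|_{E_0}$ is $\bigoplus_{i\ge1}\mathcal F|_{E_i}(-1)$, whose graded pieces have degree at least $-1$. Therefore
$$H^1(\mathcal F|_E)\simeq H^1(\mathcal F|_{E_0})\simeq H^1\big(\PP^1,\cO(2-r+n(b_0-r))\big).$$
This vanishes for $n\ge1$. By the theorem on formal functions,
$$H^1(\widetilde U,\Theta)\simeq H^1(E_0,\cT_{E_0}(-\text{nodes})).$$
By induction, the given deformation is trivial modulo a socle element. It therefore differs from the trivial one by a class in $H^1(\widetilde U,\Theta)$. If $r\le3$, this group is zero. If $r>3$, the moduli space of $r$-pointed rational curves is fine, so the hypothesis says that the image of the class on the right is zero. Hence the class is zero.
\end{proof}

\begin{definition}\label{surface}
Resolve $\Delta$ by blowing up points at which its reduced total transform does not have simple normal crossings. Over $Q_1$ this takes one blow-up; call the exceptional curve $E_0$. Over a Frobenius point it takes $q$ blow-ups. They give a chain of $q-1$ curves of self-intersection $-2$, and a $(-1)$-curve which separates this chain from the strict transforms of $L$ and $C_q$.

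Now repeat the following operation $n$ times: blow up every node of the reduced total transform, except the nodes over Frobenius points and the points where $E_0$ meets the rays. Let $Y$ be the resulting surface. Let $E\subset Y$ be the reduced total transform, with the curves created in the last round and the $(-1)$-curves over Frobenius points removed.

On the resolution, every component not lying over a Frobenius point carries a node that gets blown up. For $E_0$, this is its intersection with $Q_0Q_1$. The self-intersection of such a component drops in each round. Curves created in rounds other than the last have self-intersection at most $-3$ on $Y$. So for large $n$, the connected components of $E$ are the $(-2)$-chains, the star formed by $E_0$ and the rays, and stars with $r=0$. Each is negative definite, with reduced fundamental cycle of arithmetic genus $0$. By Artin's criterion (\cite[Theorem 2.3]{Ar62}, \cite[Theorem 3]{Ar66}), there is a contraction $\pi:Y\to X$ of $E$ onto a normal projective surface with rational singularities. Let $Z$ be the intermediate surface on which only the $(-2)$-chains are contracted.
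\end{definition}

\begin{proposition}\label{realize}
For the surface $X$ of Definition \ref{surface}, we have $\Def'_X\simeq F_\Delta$ and $H^0(X,\cT_X)=0$.
\end{proposition}

\begin{proof}
\emph{Construction of the map.} Let $v\in F_\Delta(A)$. At each Frobenius point, with pencil $w=v_i$, choose $y_i\in\m_A$ with $y_i^q=v_i$. We extend the blow-ups of Definition \ref{surface} over $A$, starting from $\Delta_v$.

Over the centres, and over points on no movable line, the resolution uses the constant $A$-points. At a centre, the movable line is separated from the fixed curves by the first blow-up. At a junction we blow up the common $A$-point of the three curves. Near a Frobenius point, the coordinates $z'=z-y_i$ and $w'=w-v_i$ turn the two curves into $w'=0$ and $w'=z'^q$, and we use the constant blow-ups in these coordinates. After this, the total transform has relative simple normal crossings, and its nodes extend uniquely. We obtain a deformation $Y_{v,y}$ of $Y$ together with the total transform of $\Delta$.

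Near a Frobenius point, $Z$ is the blow-up of the plane in the ideal $(w,z^q)$. Hence the direct image of $\cO_{Y_{v,y}}$ on $Z$ is the structure sheaf of a deformation which is there the blow-up of
$$(w',z'^q)=(w-v_i,\ z^q-v_i).$$
This deformation does not depend on $y$; we call it $Z_v$. It is trivial near the singular points of $Z$. Since the rays are constant, Lemma \ref{star}(ii) shows that $Z_v$, with its exceptional curves, is trivial over an affine neighbourhood of each remaining singular point of $X$. So the direct image of $\cO_{Z_v}$ on $X$ defines a locally trivial deformation $X_v$. The local trivializations also show that its formation commutes with base change. We have thus a natural map $F_\Delta\to\Def'_X$.

\emph{Surjectivity.} Let $X_A$ be locally trivial. Choose trivializations near the singular points and glue in the constant resolutions. This gives a deformation $Y_A$ of $(Y,E)$, with $\pi_*\cO_{Y_A}=\cO_{X_A}$, in which the pointed curve $E_0$ deforms trivially. The other components of the total transform are $(-1)$-curves, and they deform uniquely. By Lemma \ref{blow down} and the rigidity of $\PP^2$, the surface $Y_A$ is an iterated blow-up of $\PP^2_A$. Each component of $\Delta$ acquires a deformation in $\PP^2_A$. Each singular point of $\Delta$ is blown up, so it acquires an $A$-point, which lies on the deformations of all components through it.

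After an automorphism of $\PP^2_A$, the four $A$-points over $Q_1,\dots,Q_4$ are constant. Then so are the lines $Q_2Q_3$ and $Q_2Q_4$ and three of the rays. The curve $E_0$ parametrizes the lines through $Q_1$, and its marked points are the rays. As the pointed curve is trivial, all rays are constant. Each auxiliary line now contains two constant points, one on $Q_2Q_3$ and one on $Q_2Q_4$, so it is constant. Hence the $A$-points over $\Sigma$ are constant, and so is $Q_0Q_1$.

A remaining fixed curve, of degree $d$, contains $d^2+1$ points of $\Sigma$. By B\'ezout's theorem, its equation spans the space of forms of degree $d$ vanishing at these points. This remains true after tensoring with $A$, so the curve is constant. Each movable line passes through its constant centre, so it deforms to $L_i(v_i)$ for some $v_i\in\m_A$. The $A$-points over the junctions and Frobenius points show that $v\in F_\Delta(A)$, and the latter points provide roots $y_i$.

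Now $Y_A$ and $Y_{v,y}$ are obtained from $(\PP^2_A,\Delta_v)$ by the same blow-ups. Indeed, suppose that the two constructions agree up to some stage, together with all curves. If the next point to be blown up is a Frobenius point, the two $A$-points agree by the choice of $y$. Otherwise they agree by Lemma \ref{transversal}, because two smooth transversal relative curves meet in a unique $A$-point. The curves at the next stage then agree by the formula in Lemma \ref{blow down}. Thus $Y_A\simeq Y_{v,y}$ and $X_A\simeq X_v$.

\emph{Injectivity.} By Lemma \ref{star}(i), an isomorphism of deformations $X_v\simeq X_{v'}$ lifts to an isomorphism $Z_v\simeq Z_{v'}$ that respects every component of every star. These components include the strict transforms of all components of $\Delta$. The direct image of $\cO_Z$ on $\PP^2$ is $\cO_{\PP^2}$. By induction on the length of $A$, that of $\cO_{Z_v}$ is $\cO_{\PP^2_A}$. So the isomorphism descends to an automorphism $g$ of $\PP^2_A$. It takes each component of $\Delta_v$ to the corresponding component of $\Delta_{v'}$, as can be checked at the generic point. In particular, $g$ fixes $Q_1,\dots,Q_4$, each of which is an intersection of two constant lines. Hence $g$ is the identity and $v=v'$.

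For $v=v'=0$ and $A=k[\varepsilon]/\varepsilon^2$, the same argument shows that every vector field on $X$ vanishes on a dense open set. So $H^0(X,\cT_X)=0$.
\end{proof}

\begin{theorem}\label{main}
For a functor $F:\mathcal A\to(\mathrm{sets})$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $F$ is an algebraic power functor.
\item $F\simeq\Def'_X$ for a normal projective rational surface $X$ with rational singularities and $H^0(X,\cT_X)=0$.
\item $F\simeq\Def'_X$ for a projective scheme $X$ with $H^0(X,\cT_X)=0$ and $H^2(X,\cO_X)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{encode} and Proposition \ref{realize} show that (i) implies (ii). A surface as in (ii) has $H^2(X,\cO_X)=H^2(Y,\cO_Y)=0$ for a resolution $Y$, so (ii) implies (iii). Finally, (iii) implies (i) by Corollary \ref{projective}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar62} M. Artin, Some numerical criteria for contractability of curves on algebraic surfaces, \emph{Amer. J. Math.} 84 (1962), 485--496.

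\bibitem{Ar66} M. Artin, On isolated rational singularities of surfaces, \emph{Amer. J. Math.} 88 (1966), 129--136.

\bibitem{Ar69} M. Artin, Algebraic approximation of structures over complete local rings, \emph{Publ. Math. IH\'ES} 36 (1969), 23--58.

\bibitem{BGL} B. Bakker, H. Guenancia and C. Lehn, Algebraic approximation and the decomposition theorem for K\"ahler Calabi-Yau varieties, \emph{Invent. Math.} 228 (2022), 1255--1308.

\bibitem{CGL} A. Campillo, G.-M. Greuel and C. Lossen, Equisingular deformations of plane curves in arbitrary characteristic, \emph{Compos. Math.} 143 (2007), 829--882.

\bibitem{CdJ} B. Conrad and A. J. de Jong, Approximation of versal deformations, \emph{J. Algebra} 255 (2002), 489--515.

\bibitem{Di} J. Dieudonn\'e, \emph{Introduction to the Theory of Formal Groups}, Marcel Dekker, 1973.

\bibitem{FK} H. Flenner and S. Kosarew, On locally trivial deformations, \emph{Publ. Res. Inst. Math. Sci.} 23 (1987), 627--665.

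\bibitem{HM} H. Hauser and G. M\"uller, The trivial locus of an analytic map germ, \emph{Ann. Inst. Fourier} 39 (1989), 831--844.

\bibitem{Laf} L. Lafforgue, \emph{Chirurgie des grassmanniennes}, CRM Monograph Series 19, Amer. Math. Soc., 2003.

\bibitem{Mi1} T. Miyamoto, Pathology of formal locally-trivial deformations in positive characteristic, arXiv:2502.00332.

\bibitem{Mi2} T. Miyamoto, Hasse-Schmidt derivations and locally trivial deformations in positive characteristic, arXiv:2509.00887.

\bibitem{Mi3} T. Miyamoto, Finiteness of leaps of modules of integrable derivations of algebras of finite type, arXiv:2512.00690.

\bibitem{Mn} N. E. Mn\"ev, The universality theorems on the classification problem of configuration varieties and convex polytopes varieties, in \emph{Topology and Geometry, Rohlin Seminar}, Lecture Notes in Math. 1346, Springer, 1988, 527--543.

\bibitem{Sch} M. Schlessinger, Functors of Artin rings, \emph{Trans. Amer. Math. Soc.} 130 (1968), 208--222.

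\bibitem{Ser} E. Sernesi, \emph{Deformations of Algebraic Schemes}, Grundlehren Math. Wiss. 334, Springer, 2006.

\bibitem{St} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem{Va} R. Vakil, Murphy's law in algebraic geometry: badly-behaved deformation spaces, \emph{Invent. Math.} 164 (2006), 569--590.

\bibitem{Wa} J. Wahl, Equisingular deformations of normal surface singularities, I, \emph{Ann. of Math.} 104 (1976), 325--356.

\end{thebibliography}
\end{document}
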